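\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Surface distortion in $3$--manifolds]{A short proof of the classification of surface distortion in $3$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen determined when a $\pi_1$--injective surface in a non-geometric $3$--manifold has linear, quadratic, exponential or double exponential distortion. We give a short proof of his theorem that treats graph manifolds and mixed manifolds together. All the upper bounds follow from one inequality for crossing a block, and all the lower bounds from one conjugation.
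\end{abstract}

\maketitle

\section{Introduction}

A finitely generated subgroup $H$ of a finitely generated group $G$ carries two word lengths, $\abs{\cdot}_H$ and $\abs{\cdot}_G$. The gap between them is recorded by the \emph{distortion}
\[
\Delta_H^G(n)=\max\{\,\abs{h}_H : h\in H,\ \abs{h}_G\le n\,\}.
\]
We are concerned with the following problem, which goes back to a question of Wise (see \cite{HN19,Ngu19}).

\begin{prob}
Compute the distortion of a surface subgroup of a $3$--manifold group from the position of the surface relative to the JSJ decomposition.
\end{prob}

The JSJ tori cut a non-geometric manifold $N$ into Seifert fibered and hyperbolic \emph{blocks}, and they cut a surface $S\looparrowright N$ into \emph{pieces}. Inside one block the answer is classical: geometrically infinite pieces are exponentially distorted, while horizontal, vertical and geometrically finite pieces are undistorted. The horizontal and geometrically infinite pieces make up the \emph{almost fiber part} $\Phi(S)$. Nguyen solved the problem in terms of $\Phi(S)$ and separability, a subgroup being \emph{separable} when it is an intersection of finite index subgroups. His theorem concerns clean surfaces (Definition~\ref{defn:clean}), which include all properly immersed $\pi_1$--injective surfaces up to homotopy.

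\begin{thm}[{\cite[Theorem~1.2]{Ngu19}}]
\label{thm:main}
Let $N$ be a non-geometric $3$--manifold whose Seifert fibered blocks are nonelementary, let $S\looparrowright N$ be a clean surface, and write $\Delta$ for the distortion of $\pi_1(S)$ in $\pi_1(N)$.
\begin{enumerate}
\item If some component $S'$ of $\Phi(S)$ has a geometrically infinite piece and $\pi_1(S')$ is not separable in $\pi_1(N)$, then $\Delta$ is double exponential.
\item If $S$ has a geometrically infinite piece but no component is as in \textup{(1)}, then $\Delta$ is exponential.
\item If $S$ has no geometrically infinite piece but has two adjacent horizontal pieces, then $\Delta$ is quadratic when $\pi_1(S)$ is separable in $\pi_1(N)$, and exponential when it is not.
\item If $S$ has neither a geometrically infinite piece nor two adjacent horizontal pieces, then $\Delta$ is linear.
\end{enumerate}
\end{thm}

Here \emph{adjacent} means lying on the two sides of a cutting curve. In particular, a piece may be adjacent to itself.

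The proof in \cite{Ngu19} has three parts. A reduction theorem, proved with relative quasiconvexity and isolated flats, passes from $S$ to the components of $\Phi(S)$. Components in graph manifolds are handled by the proof of the main theorem of Hruska--Nguyen \cite{HN19}, which was inspired by Woodhouse \cite{Woo16}. Components in mixed manifolds need a further argument using degeneracy slopes. In both papers the lower bound comes from constructing long spiralling paths in the universal cover of $S$ and proving that their endpoints are far apart. Nguyen--Sun \cite{NS20} use these results to treat all finitely generated subgroups, and Nguyen \cite{Ngu26} follows the same plan for free-by-cyclic groups with linearly growing monodromy.

We replace the three parts by one argument, based on two observations.

\emph{The reduction theorem is a coefficient equal to zero.} We measure the distance from the surface within a JSJ plane by a height $r$. For each of the four types of piece, crossing its block from $y$ to $y'$ obeys
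\[
r(y')\le w\,r(y)+C\,d(y,y'),
\]
and $w=0$ for vertical and geometrically finite pieces. Iterating this inequality gives every upper bound. For pieces of $\Phi(S)$, the inequality and its iteration are the method of \cite[Section~6]{HN19} and \cite[Section~5.1]{Ngu19}, phrased in terms of heights in \cite{Ngu26}. Our contribution is to obtain all four cases from a Lipschitz function on the block.

\emph{Lower bounds need no paths in the surface.} Suppose that conjugation by $t^k$ takes $a\in H=\pi_1(S)$ to an element of $H$ whose closed geodesic has length $\mu(k)$. If the coset $Ht^k$ contains an element $u$ of length $O(n)$, then $ua^nu^{-1}$ lies in $H$ and has length $O(n)$ in $\pi_1(N)$, while its closed geodesic has length exactly $n\mu(k)$. This produces every lower bound:
\[
\begin{array}{l|cc}
 & k=n & k=2^n\\
 & \text{(always)} & \text{($S'$ non-separable)}\\ \hline
\text{Dehn twist: $\mu$ linear} & n^2 & 2^n\rule{0pt}{2.6ex}\\
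\text{pseudo-Anosov: $\mu$ exponential} & 2^n & 2^{2^n}
\end{array}
\]
For $u=t^n$ this is the classical way to see that a fiber is distorted; compare the account of work of Gersten and Kapovich--Leeb in \cite{HN19}. The short element of $Ht^{2^n}$ comes from the spiralling studied in \cite{Liu17,HN19,Ngu19}, and is found by repeated halving, as in a Baumslag--Solitar group. The double spiral path of \cite{Ngu19} is also a conjugate. The difference is that we measure a conjugacy invariant, so the position of the spiral in the surface never has to be tracked.

No result proved in \cite{HN19,Ngu19,NS20,Ngu26} is used. We quote standard facts about a single surface or block, the fact that blocks are undistorted, and the separability criterion of Liu and Sun. The original proof rests on this background too.

\subsection{Overview}
Sections~\ref{sec:prelim} and~\ref{sec:surfaces} contain the background. The crossing inequality is proved in Section~\ref{sec:height}, and the upper and lower bounds in Section~\ref{sec:bounds}. Section~\ref{sec:final} deduces Theorem~\ref{thm:main}.

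\section{Preliminaries}
\label{sec:prelim}

For nondecreasing functions, write $f\preceq g$ if $f(n)\le Cg(Cn+C)+Cn+C$ for some $C$, and call $f$ and $g$ \emph{equivalent} if also $g\preceq f$. The words linear, quadratic, exponential and double exponential refer to the classes of $n$, $n^2$, $2^n$ and $2^{2^n}$. The class of $\Delta_H^G$ is insensitive to generating sets and to passage to finite index subgroups. By the \v{S}varc--Milnor lemma it can be computed with orbit distances in universal covers.

Let $H$ be the fundamental group of a compact orientable hyperbolic surface with geodesic, possibly empty, boundary. Denote by $\norm{h}$ the translation length of $h\in H$ on $\mathbb{H}^2$. It is invariant under conjugation in $H$, and
\begin{equation}
\label{eq:norm}
\norm{h^n}=n\norm{h}\quad(n\ge 1),\qquad \norm{h}\le C\abs{h}_H .
\end{equation}
We need its growth under pseudo-Anosov maps and under Dehn twists.

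\begin{thm}[Thurston \cite{Thu88,FLP}]
\label{thm:pA}
If $\varphi$ is pseudo-Anosov and $a$ is an essential non-peripheral simple closed curve, then $\norm{\varphi^k(a)}^{1/k}$ converges to a number greater than $1$ as $k\to\infty$.
\end{thm}

\begin{lem}
\label{lem:trace}
If $b,b',c\in H$ and neither $b$ nor $b'$ commutes with $c$, then $\norm{b\,c^kb'c^{-k}}=2k\norm{c}+O(1)$ as $k\to\infty$.
\end{lem}

\begin{proof}
Represent the three elements in $\mathrm{SL}_2(\R)$ with $c=\operatorname{diag}(e^{\norm{c}/2},e^{-\norm{c}/2})$. In a discrete group, an element fixing one end of the axis of $c$ fixes both, and so commutes with $c$. Hence the off-diagonal entries of $b$ and $b'$ are nonzero. The trace of $b\,c^kb'c^{-k}$ is $b_{21}b'_{12}e^{k\norm{c}}+O(1)$, and $\abs{\operatorname{tr}h}=2\cosh(\norm{h}/2)$.
\end{proof}

\section{Clean surfaces and spirality}
\label{sec:surfaces}

Throughout, $N$ is a compact, connected, orientable, irreducible, non-geometric $3$--manifold whose boundary is a possibly empty union of tori, and $\mathcal{T}$ is the union of its JSJ tori. Every Seifert fibered block is assumed \emph{nonelementary}, meaning that its base orbifold is hyperbolic. Surfaces are compact, connected, orientable and different from $S^2$.

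\begin{defn}[\cite{Ngu19}]
\label{defn:clean}
A $\pi_1$--injective immersion $S\looparrowright N$ transverse to $\mathcal{T}$ is \emph{clean} if it has the following properties.
\begin{enumerate}
\item The boundary of $S$ maps to $\mathcal{T}\cup\partial N$, and the interior misses $\partial N$.
\item The interior meets $\mathcal{T}$ in a minimal finite family of disjoint essential circles. Cutting along them gives the \emph{pieces} of $S$.
\item Each piece $B\looparrowright M$ is \emph{essential} in its block: it is $\pi_1$--injective and cannot be homotoped into $\partial M$ relative to $\partial B$. When $M$ is Seifert fibered, $B$ is \emph{vertical} (a union of fibers) or \emph{horizontal} (transverse to the fibers).
\item The lift of $S$ to the cover of $N$ with group $\pi_1(S)$ is embedded.
\end{enumerate}
By a \emph{curve} of $S$ we mean a cutting circle or a component of $\partial S$.
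\end{defn}

A piece $B$ in a hyperbolic block $M$ is \emph{geometrically finite} or \emph{geometrically infinite} according to the type of the Kleinian group $\pi_1(B)$. Geometric finiteness is equivalent to $\pi_1(B)$ being undistorted in $\pi_1(M)$ \cite[Corollary~1.6]{Hru10}. It implies that each parabolic fixed point $p$ of $\pi_1(B)$ is \emph{bounded}: its stabilizer acts cocompactly on the limit set minus $p$ \cite{Bow93}.

Call a piece \emph{fibered} if it is horizontal or geometrically infinite. Thus $\Phi(S)$ is the union of the fibered pieces, and each of its components is again a clean surface. The next statement is standard. See \cite[Lemma~2.1]{RW98} for horizontal pieces and \cite{Thu79,Bon86,Can96} for geometrically infinite ones.

\begin{thm}
\label{thm:fiber}
A fibered piece $B\looparrowright M$ lifts, after a homotopy of pairs, to a fiber of a finite cover $M_B$ of $M$ that fibers over the circle. If $B$ is horizontal, one may take $M_B=B\times S^1$, with the circle factor covering a Seifert fiber. If $B$ is geometrically infinite, the monodromy is pseudo-Anosov.
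\end{thm}

Fix such covers, with monodromies that preserve each boundary circle. For a boundary circle $\gamma$ of a fibered piece $B$, let $m(\gamma)$ be the degree with which the torus of $\partial M_B$ containing $\gamma$ covers its image in $\partial M$.

\begin{defn}[Weights and spirality]
An \emph{arc} is a path $\alpha$ in a piece $B$ from a boundary circle $\gamma$ of $B$ to a boundary circle $\gamma'$ of $B$. Its \emph{weight} is
\[
w(\alpha)=\begin{cases} m(\gamma')/m(\gamma) & \text{if $B$ is fibered,}\\ 0 & \text{otherwise.}\end{cases}
\]
A \emph{chain} is a concatenation of arcs in $S$, and its weight is the product of their weights. A component of $\Phi(S)$ has \emph{trivial spirality} if every closed chain in it has weight $1$.
\end{defn}

Grouping the factors by the curves crossed, rather than by the arcs, turns the weight of a closed chain in $\Phi(S)$ into Liu's formula for its spirality \cite[Formula~4.5]{Liu17}. The following criterion is \cite[Theorem~1.3]{Sun20} in the case of clean surfaces. It extends \cite{RW98} and \cite{Liu17}.

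\begin{thm}[Liu, Sun]
\label{thm:separable}
For a clean surface $S$, the group $\pi_1(S)$ is separable in $\pi_1(N)$ if and only if all components of $\Phi(S)$ have trivial spirality.
\end{thm}

\begin{rem}
\label{rem:weights}
If a component $S'$ has trivial spirality, the weight of a chain in $S'$ depends only on the curves where it starts and ends. These weights are therefore bounded. If the spirality is nontrivial, then by conjugating, reversing and repeating a closed chain we obtain one of weight at most $1/2$, based on any prescribed curve of $S'$.
\end{rem}

\subsection{Metrics and universal covers}
Put $G=\pi_1(N)$ and $H=\pi_1(S)$, and regard $\tilde S$ as an $H$--invariant subset of $\tilde N$. A \emph{line} is a component of the preimage in $\tilde S$ of a curve. A \emph{plane} is a component of the preimage in $\tilde N$ of $\mathcal{T}\cup\partial N$. Every line lies in a plane. We write $G_P\cong\Z^2$ for the stabilizer of a plane $P$, and $H_{\tilde B}\cong\pi_1(B)$ for the stabilizer in $H$ of a lifted piece $\tilde B$.

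Choose Riemannian metrics on $N$ and $S$, and let $d$ and $d_S$ be the path metrics on $\tilde N$ and $\tilde S$. Rescale so that distinct planes are at distance at least $1$. From now on $C$ denotes a positive constant that depends only on the immersion and on fixed choices. Its value may change between occurrences.

\begin{thm}[Kapovich--Leeb]
\label{thm:KL}
The stabilizers of the blocks and planes of $\tilde N$ are undistorted in $G$.
\end{thm}

Indeed, \cite[Theorem~1.1]{KL98} gives a bilipschitz homeomorphism, respecting the decompositions, from $\tilde N$ to the universal cover of a nonpositively curved manifold. There the blocks and planes are convex.

\begin{lem}
\label{lem:piece}
Let $x,x'$ lie in a lifted piece $\tilde B$, and put $L=d(x,x')+1$. Then $d_S(x,x')\le e^{CL}$. If $B$ is not geometrically infinite, then $d_S(x,x')\le CL$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:KL} it is enough to bound the distortion of $\pi_1(B)$ in the group of its block. A geometrically finite piece is undistorted, as recalled above. A vertical piece gives an abelian subgroup of a group that is virtually $(\text{free})\times\Z$, and a horizontal piece gives a direct factor of $\pi_1(M_B)$. Both are undistorted. Finally, in $\pi_1(M_B)=\pi_1(B)\rtimes\langle s\rangle$, an element of $\pi_1(B)$ of length $n$ is a product of at most $n$ conjugates $s^ias^{-i}$ of generators $a$ of $\pi_1(B)$, with $\abs{i}\le n$. Each of these has length at most $e^{Cn}$ in $\pi_1(B)$.
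\end{proof}

The incidence graph of lines and lifted pieces is a tree $\mathbf{T}_S$, and the incidence graph of planes and lifted blocks is a tree $\mathbf{T}_N$.

\begin{lem}
\label{lem:tree}
The natural map $\mathbf{T}_S\to\mathbf{T}_N$ is injective.
\end{lem}

\begin{proof}
It suffices to check local injectivity. At a line this is transversality. Suppose that two boundary lines of $\tilde B\subset\tilde M$ lie in one plane $P$. If $\chi(B)<0$, their stabilizers in $H_{\tilde B}$ do not commute, although both lie in $G_P\cong\Z^2$. So $B$ is an annulus. It lifts to $G_P\backslash\tilde M$ with its boundary in the torus $G_P\backslash P$. This torus is a deformation retract, since $\tilde M$ and $P$ are contractible. Hence $B$ is not essential, a contradiction.
\end{proof}

\section{Heights across a block}
\label{sec:height}

Let $\ell$ be a line, $P$ its plane, and $c\in G_P$ a generator of the stabilizer of $\ell$ in $H$. Identify $P$ smoothly with $\R^2$ so that $G_P$ acts as the translation group $\Z^2$ and the origin lies on $\ell$. The \emph{height} of $y\in P$ is
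\[
r(y)=\abs{\det(c,y)}.
\]
This function is invariant under $c$, and by Lemma~\ref{lem:tree} the plane $P$ contains no other line. We may therefore make these choices for one line in each $H$--orbit and extend $r$ to an $H$--invariant function on all planes that contain a line. Since $\ell$ contains the points $\Z c$,
\begin{equation}
\label{eq:dist}
d(y,\ell)\le C\bigl(r(y)+1\bigr)\qquad\text{for } y\in P.
\end{equation}

\begin{lem}[Crossing inequality]
\label{lem:cross}
Let $\ell\ne\ell'$ be boundary lines of a lifted piece $\tilde B$, lying in planes $P$ and $P'$. Let $w$ be the weight of an arc that lifts to a path from $\ell$ to $\ell'$. Then
\[
r(y')\le w\,r(y)+C\,d(y,y')\qquad\text{for all } y\in P,\ y'\in P'.
\]
\end{lem}

\begin{proof}
There are finitely many $H$--orbits of pairs $(\tilde B,\ell')$, so we may fix this pair. Let $\tilde M$ be the block containing $\tilde B$, and let $c,c'\in H_{\tilde B}$ generate the stabilizers of $\ell,\ell'$. We shall compare heights with a Lipschitz function $\theta\colon\tilde M\to\R$ that does not depend on $\ell$. Since $d(y,y')\ge1$, additive constants can be absorbed, and Theorem~\ref{thm:KL} gives
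\begin{equation}
\label{eq:lip}
\abs{\theta(y')}\le\abs{\theta(y)}+C\,d(y,y').
\end{equation}

Suppose that $\theta\circ c=\theta$ and $\theta\circ s=\theta+1$ for some $s\in G_P$. Then the function $\det(c,\cdot)-\det(c,s)\,\theta$ on $P$ is invariant under the lattice $\langle c,s\rangle$, and hence bounded. Thus
\begin{equation}
\label{eq:compare}
r=[G_P:\langle c,s\rangle]\,\abs{\theta}+O(1)\qquad\text{on } P.
\end{equation}
The same observation applies to $P'$ and $c'$.

\textbf{Case 1:} $B$ is fibered. Let $\theta$ lift a smooth fibration $M_B\to\R/\Z$ given by Theorem~\ref{thm:fiber}, and let $\gamma,\gamma'$ be the boundary circles of $B$ covered by $\ell,\ell'$. As the monodromy preserves $\gamma$, the torus of $\partial M_B$ containing $\gamma$ has group $\langle c,s\rangle$, where $\theta\circ s=\theta+1$. So \eqref{eq:compare} reads $r=m(\gamma)\abs{\theta}+O(1)$ on $P$. The error is uniform in $\ell$, because $r$ and $\theta$ are $H_{\tilde B}$--invariant. Likewise $r=m(\gamma')\abs{\theta}+O(1)$ on $P'$. Multiplying \eqref{eq:lip} by $m(\gamma')$ gives the result.

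In the other two cases $w=0$. By \eqref{eq:lip}, it is enough to find $\theta$ that satisfies \eqref{eq:compare} on $P'$ and is bounded on $P$, uniformly in $\ell$.

\textbf{Case 2:} $B$ is geometrically finite. View $\tilde M$ as the complement of disjoint horoballs in the upper half-space $\{(z,v): z\in\mathbb{C},\ v>0\}$, with $P'=\{v=1\}$ and with $c'$ a real translation. The function $\operatorname{Im}z$ is Lipschitz on $\tilde M$, since $v\le1$ there. The group $G_{P'}$ is a lattice of translations, so a nonzero multiple $\theta$ of $\operatorname{Im}z$ satisfies \eqref{eq:compare} on $P'$.

The stabilizer of $\infty$ in the free group $H_{\tilde B}$ is cyclic and contains $c'$, so it consists of real translations. Since $\infty$ is a bounded parabolic point, all other limit points of $H_{\tilde B}$ lie in a strip $\abs{\operatorname{Im}z}\le C$. The horosphere $P$ has Euclidean diameter at most $1$ and is based at one of these limit points, namely the fixed point of $c$. Hence $\theta$ is uniformly bounded on $P$.

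\textbf{Case 3:} $B$ is vertical. Give the base orbifold a hyperbolic structure with truncated cusps. Then $\tilde M$ projects equivariantly onto the complement of disjoint horodiscs in the upper half-plane, and we may assume that $P'$ projects to $\{\operatorname{Im}z=1\}$. The pullback of $\operatorname{Re}z$ is Lipschitz. It is preserved by $c'$, which is a power of the fiber, and it is shifted by a nonzero constant under some element of $G_{P'}$. So a multiple $\theta$ of it satisfies \eqref{eq:compare} on $P'$. Now $\tilde B$ is a strip, so there is only one choice of $\ell$. Its plane $P$ projects into a Euclidean circle, and so $\theta$ is bounded on $P$.
\end{proof}

\section{Distortion of clean surfaces in terms of spirality}
\label{sec:bounds}

\subsection{Upper bounds}

\begin{prop}
\label{prop:upper}
The distortion $\Delta=\Delta_H^G$ has the following bounds.
\begin{enumerate}
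\item[(a)] In all cases $\Delta\preceq 2^{2^n}$.
\item[(b)] If each component of $\Phi(S)$ with a geometrically infinite piece has trivial spirality, then $\Delta\preceq2^n$.
\item[(c)] If no piece is geometrically infinite and each component of $\Phi(S)$ has trivial spirality, then $\Delta\preceq n^2$.
\item[(d)] If no piece is geometrically infinite and no two horizontal pieces are adjacent, then $\Delta\preceq n$.
\end{enumerate}
\end{prop}

\begin{proof}
If $S$ has no curves, it is a single piece and Lemma~\ref{lem:piece} applies. Otherwise fix a line $\ell_0$ and a point $o\in\ell_0$ of height $0$. Given $h\in H$ with $d(o,ho)\le n$, we must bound $d_S(o,ho)$. The stabilizer of $\ell_0$ is a cyclic subgroup of a plane stabilizer, so it is undistorted by Theorem~\ref{thm:KL}. We may thus assume that $h\ell_0\neq\ell_0$.

Let $\ell_0,\tilde B_1,\ell_1,\dots,\tilde B_k,\ell_k=h\ell_0$ be the geodesic in $\mathbf{T}_S$, and let $w_j$ be the weight of an arc from $\ell_{j-1}$ to $\ell_j$. By Lemma~\ref{lem:tree}, a shortest path in $\tilde N$ from $o$ to $ho$ passes in order through points $o=y_0,y_1,\dots,y_k=ho$, with $y_j$ in the plane of $\ell_j$. Put $d_j=d(y_{j-1},y_j)$ and $r_j=r(y_j)$. Then $d_j\ge1$ and $\sum d_j\le n$, so $k\le n$.

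Lemma~\ref{lem:cross} gives $r_j\le w_jr_{j-1}+Cd_j$. Since $r_0=0$, it follows that
\[
r_j\le C\sum_{i=1}^{j} d_i\,w_{i+1}\cdots w_j ,
\]
where empty products equal $1$. Let $x_j\in\ell_j$ be a point nearest to $y_j$, so that $x_0=o$ and $x_k=ho$. By \eqref{eq:dist}, and because the $w_j$ take finitely many values,
\[
d(x_{j-1},x_j)\le C(r_{j-1}+d_j+r_j)\le CL_j,
\qquad
L_j:=d_j+\sum_{i=1}^{j-1}d_i\,w_{i+1}\cdots w_{j-1}.
\]
Now $d_S(o,ho)\le\sum_{j=1}^k D_j$, where $D_j=d_S(x_{j-1},x_j)$. By Lemma~\ref{lem:piece}, we have $D_j\le e^{CL_j}$ if $B_j$ is geometrically infinite, and $D_j\le CL_j$ otherwise.

(a) Each product has at most $n$ factors, so $L_j\le e^{Cn}$ and $D_j\le e^{e^{Cn}}$.

(b) Suppose that $B_j$ is geometrically infinite. If $w_{i+1}\cdots w_{j-1}\ne0$, then $B_{i+1},\dots,B_j$ are all fibered, so they lie in one component of $\Phi(S)$. That component has trivial spirality, so the product is at most $C$ by Remark~\ref{rem:weights}. Hence $L_j\le Cn$ for these $j$. For the remaining $j$ we use $L_j\le e^{Cn}$. In both cases $D_j\le e^{Cn}$.

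(c) All the products are at most $C$ by Remark~\ref{rem:weights}, so every $D_j\le Cn$.

(d) Of any two consecutive weights one vanishes. Hence $D_j\le C(d_{j-2}+d_{j-1}+d_j)$, where $d_{-1}=d_0=0$, and $\sum D_j\le Cn$.
\end{proof}

\subsection{Lower bounds}
Let $S'$ be a component of $\Phi(S)$. Since $S$ contains a fibered piece, $\chi(S)<0$, and we fix a hyperbolic structure on $S$ to define $\norm{\cdot}$ on $H$. A plane, or a point in it, \emph{lies over} a curve $\gamma$ if the plane contains a line covering $\gamma$.

\begin{lem}[Short coset representatives]
\label{lem:short}
Suppose that $S'$ has nontrivial spirality. Fix a plane $P$ over a curve $\gamma$ of $S'$ and an element $t\in G_P$. Then for every $n\ge1$ the coset $Ht^{2^n}$ contains an element $u$ with $\abs{u}_G\le Cn$.
\end{lem}

\begin{proof}
Let $\alpha$ be an arc in a fibered piece $B$, and let $y$ lie over its initial curve. We claim that there is a point $y'$ over its terminal curve with
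\begin{equation}
\label{eq:step}
d(y,y')\le C\qquad\text{and}\qquad r(y')\le w(\alpha)\,r(y)+C.
\end{equation}
If both ends of $\alpha$ are on the same boundary circle of $B$, take $y'=y$. Otherwise lift $\alpha$ so that it starts on the line whose plane contains $y$. The lift lies in some $\tilde B\subset\tilde M$ and ends on a line $\ell'$ in a plane $P'$. As in Case~1 of Lemma~\ref{lem:cross}, we have $\pi_1(M_B)=H_{\tilde B}\langle s'\rangle$ for some $s'\in G_{P'}$. This group acts cocompactly on $\tilde M$, so $y$ is within distance $C$ of a point $y'\in hP'$ with $h\in H_{\tilde B}$. The lines $h\ell'$ and $\ell'$ cover the same boundary circle of $B$, so Lemma~\ref{lem:cross} gives \eqref{eq:step}.

By Remark~\ref{rem:weights} we can fix a closed chain in $S'$, based on $\gamma$, of weight at most $1/2$. Applying \eqref{eq:step} to its arcs in turn moves any point $y$ over $\gamma$ a bounded distance, to a point over $\gamma$ of height at most $r(y)/2+C$.

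Let $o$ be the origin of $P$. The point $t^{2^n}o$ has height $2^nr(to)$, so $n$ such moves bring it to a point of bounded height. By \eqref{eq:dist}, that point is a bounded distance from $\tilde S$, and hence from a point $ho$ with $h\in H$. Thus $d(ho,t^{2^n}o)\le Cn$, and we take $u=h^{-1}t^{2^n}$.
\end{proof}

\begin{prop}
\label{prop:lower}
Let $S'$ be a component of $\Phi(S)$.
\begin{enumerate}
\item[(a)] If $S'$ has a geometrically infinite piece, then $\Delta\succeq2^n$. If moreover its spirality is nontrivial, then $\Delta\succeq2^{2^n}$.
\item[(b)] If $S'$ has two adjacent horizontal pieces, then $\Delta\succeq n^2$. If moreover its spirality is nontrivial, then $\Delta\succeq2^n$.
\end{enumerate}
\end{prop}

\begin{proof}
We first find a plane $P$ over a curve of $S'$, and elements $t\in G_P$ and $a\in H$, such that $t^kat^{-k}\in H$ for all $k$ and
\[
\mu(k):=\norm{t^kat^{-k}}
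\]
grows exponentially in case (a) and linearly in case (b).

In case (a), let $\tilde B$ lift the geometrically infinite piece, and let $P$ be the plane of one of its boundary lines. Write $\pi_1(M_B)=H_{\tilde B}\rtimes\langle t\rangle$ with $t\in G_P$, and let $a\in H_{\tilde B}$ represent an essential non-peripheral simple closed curve of $B$. Conjugation by $t$ induces a pseudo-Anosov mapping class of $B$. On $H_{\tilde B}$, the function $\norm{\cdot}$ is the length function of a hyperbolic structure on $B$, namely the convex core of $H_{\tilde B}\backslash\mathbb{H}^2$. So $\mu$ grows exponentially by Theorem~\ref{thm:pA}.

In case (b), let $\tilde B,\tilde B'$ be lifts of horizontal pieces of $S'$ on the two sides of a line. Let $P$ be the plane of this line and $\langle c\rangle$ its stabilizer in $H$. By Theorem~\ref{thm:fiber},
\[
\pi_1(M_B)=H_{\tilde B}\times\langle f\rangle,\qquad \pi_1(M_{B'})=H_{\tilde B'}\times\langle f'\rangle,
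\]
where $f,f'\in G_P$ are powers of the Seifert fibers on the two sides. As $c$ and $f'$ are independent in $G_P\cong\Z^2$, some nontrivial power $t$ of $f$ has the form $c^p(f')^q$. The two fibers are independent by minimality of the JSJ decomposition, so $p\ne0$. The groups $H_{\tilde B}$ and $H_{\tilde B'}$ are nonabelian and free, so they contain elements $b$ and $b'$, respectively, that do not commute with $c^p$. Put $a=bb'$. Since $f$ commutes with $b$ and $f'$ commutes with $b'$,
\[
t^kat^{-k}=b\,c^{pk}b'c^{-pk}\in H.
\]
So $\mu$ grows linearly by Lemma~\ref{lem:trace}.

Now suppose that $u=ht^k$, with $h\in H$ and $\abs{u}_G\le Cn$. The element
\[
ua^nu^{-1}=h\,(t^kat^{-k})^n\,h^{-1}
\]
has length at most $Cn$ in $G$, as the left side shows. The right side shows that it lies in $H$ and has translation length $n\mu(k)$. By \eqref{eq:norm},
\[
n\,\mu(k)\le C\,\Delta(Cn).
\]
We can always take $k=n$ and $u=t^n$. When $S'$ has nontrivial spirality, Lemma~\ref{lem:short} allows $k=2^n$. These choices give the four bounds.
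\end{proof}

\section{Distortion of clean surfaces in terms of separability}
\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:separable} applies to $S$ and to each component of $\Phi(S)$.

In case (1), the component $S'$ has nontrivial spirality. So $\Delta$ is double exponential by Propositions~\ref{prop:upper}(a) and~\ref{prop:lower}(a).

In case (2), every component with a geometrically infinite piece has trivial spirality. So $\Delta$ is exponential by Propositions~\ref{prop:upper}(b) and~\ref{prop:lower}(a).

In case (3), suppose first that $\pi_1(S)$ is separable. Then every component has trivial spirality, and $\Delta$ is quadratic by Propositions~\ref{prop:upper}(c) and~\ref{prop:lower}(b). If $\pi_1(S)$ is not separable, some component has nontrivial spirality. This component has adjacent pieces, because in a single piece not adjacent to itself the weight of every closed chain telescopes to $1$. So $\Delta$ is exponential by Propositions~\ref{prop:upper}(b) and~\ref{prop:lower}(b).

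Case (4) is Proposition~\ref{prop:upper}(d).
\end{proof}

\begin{rem}
Applying Theorem~\ref{thm:main} to $S$ and to the components of $\Phi(S)$ shows that $\Delta$ is equivalent to the largest of their distortions. Thus the reduction theorem \cite[Theorem~1.3]{Ngu19} becomes a consequence of the classification. The dichotomy of \cite{HN19} between separable and non-separable horizontal surfaces is contained in case (3).
\end{rem}

\begin{thebibliography}{Woo16}

\bibitem[Bon86]{Bon86} F.~Bonahon, \emph{Bouts des vari\'et\'es hyperboliques de dimension $3$}, Ann. of Math. (2) \textbf{124} (1986), 71--158.

\bibitem[Bow93]{Bow93} B.~H. Bowditch, \emph{Geometrical finiteness for hyperbolic groups}, J. Funct. Anal. \textbf{113} (1993), 245--317.

\bibitem[Can96]{Can96} R.~D. Canary, \emph{A covering theorem for hyperbolic $3$--manifolds and its applications}, Topology \textbf{35} (1996), 751--778.

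\bibitem[FLP79]{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem[Hru10]{Hru10} G.~C. Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. \textbf{10} (2010), 1807--1856.

\bibitem[HN19]{HN19} G.~C. Hruska and H.~T. Nguyen, \emph{Distortion of surfaces in graph manifolds}, Algebr. Geom. Topol. \textbf{19} (2019), 363--395.

\bibitem[KL98]{KL98} M.~Kapovich and B.~Leeb, \emph{$3$--manifold groups and nonpositive curvature}, Geom. Funct. Anal. \textbf{8} (1998), 841--852.

\bibitem[Liu17]{Liu17} Y.~Liu, \emph{A characterization of virtually embedded subsurfaces in $3$--manifolds}, Trans. Amer. Math. Soc. \textbf{369} (2017); arXiv:1406.4674.

\bibitem[Ngu19]{Ngu19} H.~T. Nguyen, \emph{Distortion of surfaces in $3$--manifolds}, J. Topol. \textbf{12} (2019); arXiv:1805.01094.

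\bibitem[Ngu26]{Ngu26} H.~T. Nguyen, \emph{Subgroup distortion in free-by-cyclic groups with linearly growing monodromy}, arXiv:2611.16111.

\bibitem[NS20]{NS20} H.~T. Nguyen and H.~Sun, \emph{Subgroup distortion of $3$--manifold groups}, Trans. Amer. Math. Soc. \textbf{373} (2020); arXiv:1904.12253.

\bibitem[RW98]{RW98} J.~H. Rubinstein and S.~Wang, \emph{$\pi_1$--injective surfaces in graph manifolds}, Comment. Math. Helv. \textbf{73} (1998), 499--515.

\bibitem[Sun20]{Sun20} H.~Sun, \emph{A characterization on separable subgroups of $3$--manifold groups}, J. Topol. \textbf{13} (2020); arXiv:1805.08580.

\bibitem[Thu79]{Thu79} W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

\bibitem[Thu88]{Thu88} W.~P. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. \textbf{19} (1988), 417--431.

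\bibitem[Woo16]{Woo16} D.~J. Woodhouse, \emph{Classifying finite dimensional cubulations of tubular groups}, Michigan Math. J. \textbf{65} (2016), 511--532.

\end{thebibliography}

\end{document}
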